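\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\rr}{\mathrm r}
\newcommand{\Sp}{\mathrm S_p}
\newcommand{\T}{\mathrm T}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\acl}{acl}

\begin{document}
\title{Trace equivalence of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

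\begin{abstract}
Abelian groups are classified up to trace equivalence. More precisely, a necessary and sufficient condition on the Szmielew invariants is given for the theory of one abelian group to trace define another. Its main ingredients are a linear inequality between torsion ranks and a covering condition involving $1$-Lipschitz maps of the natural numbers. Local trace definability is also characterised, between arbitrary one-based groups and hence between modules over arbitrary rings.

As an application, it is shown that trace equivalence of abelian groups is Borel, but cannot be classified by countable structures even for strongly minimal groups.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Szmielew \cite{Szm} it has been known exactly when two abelian groups satisfy the same first-order sentences. In this paper we solve the corresponding problem for the much coarser relation of trace equivalence. In fact, we determine from Szmielew's invariants when one abelian group trace defines another.

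Trace definability is a weak form of interpretability developed by Walsberg \cite{W0,W1,W2,W3}. We say that a structure $B$ \emph{trace defines} a structure $A$ if there are $B^*\equiv B$ and a map $\tau:A\to (B^*)^n$ such that every definable subset of every $A^k$ is the preimage under $\tau$ of a definable subset of $(B^*)^{nk}$. The image of $\tau$ need not be definable, and $\tau$ need not respect any operation. If $n$ and $\tau$ are allowed to depend on the definable set, then $B$ \emph{locally trace defines} $A$. Both relations depend only on the two theories, and two structures are \emph{(locally) trace equivalent} if each (locally) trace defines the other. Stability, superstability, total transcendence, NIP and strong dependence are all preserved under trace definability, and can be characterised by it. In \cite{W1}, Walsberg proposes to classify natural classes of structures up to trace equivalence, and he does so for countable unary theories.

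For abelian groups several cases are known. The groups $\Q$, $\Q/\Z$ and $\Z(p^\infty)$ are trace equivalent, and so are all infinite finitely generated abelian groups \cite{W0}. A torsion-free group $A$ is trace equivalent to $\Z$ precisely when it is not divisible and every $A/pA$ is finite \cite{W2}. Negative results can be read off from the preservation theorems, together with descriptions such as that of the strong abelian groups by Halevi and Palac\'in \cite{HaPa}. However, the properties listed above do not separate two strongly minimal groups. For instance, it is left open in \cite[Section 5]{W0} whether $\Q$ trace defines an infinite abelian group of finite exponent, or conversely.

To state our result we need some invariants. For an abelian group $A$, a prime $p$ and an integer $k\ge 1$, put
\begin{align*}
\rr_A(p,k)&=\dim_{\mathbb F_p}(p^{k-1}A)[p]\in\N\cup\{\infty\},\\
\Sp(A)&=\{k\ge1 : (p^{k-1}A)[p]/(p^kA)[p]\text{ is infinite}\},\\
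\T(A)&=\{p : p^{k-1}A/p^{k}A\text{ is infinite for all }k\},\\
\D(A)&=\{p : \rr_A(p,k)=\infty\text{ for all }k\}.
\end{align*}
Thus $\rr_A(p,k)$ counts the independent cyclic subgroups of order $p^k$. The other three sets record which of the groups $\Z(p^k)$, $\Z_{(p)}$ and $\Z(p^\infty)$ occur infinitely often as summands of a saturated model. By a \emph{contraction} we mean a map $h:\N\to\N$ with $h(0)=0$ and $|h(i+1)-h(i)|\le 1$ for all $i$.

\begin{theorem}\label{T:Main}
Let $A$ and $B$ be infinite abelian groups. Then $B$ trace defines $A$ if and only if all of the following hold:
\begin{enumerate}
\item If $B$ has finite exponent, then so does $A$. If $B$ is $\omega$-stable, then so is $A$.
\item $\T(A)\subseteq \T(B)$, and for each prime $p$ the set $\Sp(A)$ is finite if $\Sp(B)$ is.
\item There is a constant $C$ such that
$$\rr_A(p,k)\le C\,(1+\rr_B(p,k))$$
for all pairs $(p,k)$, apart from finitely many pairs with $p\in\T(B)$.
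\item There is an integer $m$ such that for all but finitely many primes $p$ there are contractions $h_1,\dots,h_m$ for which the set
$$\Sp(A)\setminus\big(h_1(\Sp(B))\cup\dots\cup h_m(\Sp(B))\big)$$
has at most $m$ elements, and is empty if $p\notin\T(B)$.
\end{enumerate}
\end{theorem}

Condition (3) shows that finite multiplicities matter, through their rate of growth as the prime varies. Condition (4) shows that the way the sets $\Sp(A)$ lie in $\N$ as metric spaces matters too. The theorem also gives a negative answer to both halves of the question above.

For local trace definability only the ranks and the exponent are relevant, and here we can treat all one-based groups, in particular all modules. Such a group is mutually interpretable with a definable abelian subgroup of finite index, with its induced structure, so we may assume that it is abelian. A \emph{definable quotient} of $M$ is a group $M^k/P$ with $P$ a definable subgroup.

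\begin{theorem}\label{T:Local}
Let $M$ and $N$ be infinite one-based abelian groups, possibly with additional structure. Then $N$ locally trace defines $M$ if and only if for every definable quotient $E$ of $M$ there are a definable quotient $G$ of $N$ and a constant $C$ such that $\rr_E\le \rr_G+C$, and $E$ has finite exponent if $G$ does.
\end{theorem}

The main difficulty is to recover homomorphisms from the arbitrary map $\tau$. After the preliminaries of Section \ref{s:prelim}, we do this in Section \ref{s:onebased} for equations. There we need bounds independent of the prime, which come from additive combinatorics, and we obtain Theorem \ref{T:Local}. Section \ref{s:cong} deals with congruences. The Hales--Jewett theorem replaces $\tau$ by a family of positive primitive subgroups, and contractions then arise from a $p$-adic determinant and Dilworth's theorem. Theorem \ref{T:Main} is proved in Section \ref{s:main}. In Section \ref{s:last} we work out some special cases and discuss the complexity of the classification.

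\section{Preliminaries on abelian groups and traces}\label{s:prelim}

Our reference for the model theory of abelian groups is \cite[Appendix A.2]{Hodges}. Definable means definable with parameters. The letter $p$ denotes a prime and $q>1$ a prime power. We write $\Z(m)$ for the cyclic group of order $m$, $\Z_{(p)}$ for the localisation of $\Z$ at $p$, and $A^{(\alpha)}$ for a direct sum of $\alpha$ copies of $A$.

\subsection{Definable sets} An \emph{equation} is a formula $t(\bar x)=0$ and a \emph{congruence} is a formula $q\mid t(\bar x)$, where $t$ is a linear form with integer coefficients. Positive primitive (p.p.) formulas define subgroups, are preserved by homomorphisms and commute with direct sums.

\begin{fact}\label{F:QE}
Every p.p. formula is equivalent, in all abelian groups, to a finite conjunction of equations and congruences. In a given abelian group, every formula without parameters is equivalent to a boolean combination of equations and congruences.
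\end{fact}

Hence every definable set is a boolean combination of cosets of p.p.-definable subgroups. More generally, a group $M$ with additional structure is \emph{one-based} if, in every model of its theory, each definable subset of $M^k$ is a boolean combination of cosets of $\acl^{\rm eq}(\emptyset)$-definable subgroups \cite{HrPi}. Modules are one-based, see \cite[Appendix A.1]{Hodges}.

\subsection{Szmielew invariants} We use Szmielew's theorem in the following form.

\begin{fact}\label{F:Szm}
Two abelian groups are elementarily equivalent if and only if both or neither have finite exponent and, for all $p$ and $k$, they give the same dimensions in $\N\cup\{\infty\}$ to the spaces
$$(p^{k-1}A)[p]/(p^kA)[p],\qquad (p^{k-1}A)[p],\qquad p^{k-1}A/p^kA.$$
Every abelian group is elementarily equivalent to a \emph{Szmielew group}, that is, to
$$\bigoplus_p\Big(\bigoplus_{k\ge1}\Z(p^k)^{(\alpha_{p,k})}\oplus\Z_{(p)}^{(\beta_p)}\oplus\Z(p^\infty)^{(\gamma_p)}\Big)\oplus\Q^{(\delta)}$$
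for some multiplicities at most $\omega$.
\end{fact}

In a Szmielew group the three dimensions are $\alpha_{p,k}$, $\gamma_p+\sum_{j\ge k}\alpha_{p,j}$ and $\beta_p+\sum_{j\ge k}\alpha_{p,j}$. Therefore, for any abelian group $A$,
\begin{align}
\rr_A(p,k)=\infty&\iff p\in\D(A)\text{ or }\Sp(A)\text{ has an element}\ge k,\label{e:D}\\
p^{k-1}A/p^kA\text{ is infinite}&\iff p\in\T(A)\text{ or }\Sp(A)\text{ has an element}\ge k.\label{e:T}
\end{align}
In particular $p\in \T(A)$ whenever $\Sp(A)$ is infinite. Note also that $\rr_{A/p^aA}(p,k)$ equals $\dim p^{k-1}A/p^kA$ for $k\le a$, and that all other values of $\rr_{A/p^aA}$ are $0$.

Let $\X(A)$ consist of the groups $\Z(p^k)$ for $k\in\Sp(A)$, the groups $\Z_{(p)}$ for $p\in\T(A)$, the groups $\Z(p^\infty)$ for $p\in\D(A)$, and $\Q$ if $A$ has unbounded exponent. Put
$$A_u=\bigoplus_{L\in\X(A)}L^{(\omega)}.$$
This is the unlimited part of $A$ in the sense of \cite{Prest}. The next lemma is standard.

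\begin{lemma}\label{L:unlimited}
Let $A$ be an infinite abelian group. Then $A\equiv A\oplus A_u$. Moreover, if $\theta'$ and $\theta$ are p.p. formulas such that $\theta'$ implies $\theta$ and $\theta(A)/\theta'(A)$ is infinite, then $\theta(L)\ne\theta'(L)$ for some $L\in\X(A)$.
\end{lemma}
\begin{proof}
By \eqref{e:D} and \eqref{e:T}, each dimension in Fact \ref{F:Szm} is infinite for $A_u$ if it is infinite for $A$, and is $0$ otherwise. Also, $A_u$ has finite exponent exactly when $A$ does. This gives the first assertion.

Let $A^*$ be an $|A|^+$-saturated elementary extension of $A$ and let $U=A^*/A$. Since $A$ is pure in $A^*$, for any p.p. formulas with $\theta'$ implying $\theta$ we have
$$\theta(U)/\theta'(U)\cong\theta(A^*)/(\theta'(A^*)+\theta(A)).$$
This group is trivial if $\theta(A)/\theta'(A)$ is finite, and is infinite otherwise. In particular $mU=0$ if and only if $mA$ is finite. Thus $U\equiv A_u$ by Fact \ref{F:Szm}. So if $\theta(A)/\theta'(A)$ is infinite, then the two formulas differ on $A_u$, and hence on one of its summands.
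\end{proof}

We also need some elementary properties of the ranks.

\begin{lemma}\label{L:ranks}
\begin{enumerate}
\item For any abelian group $G$, the function $\rr_G$ is the supremum of the $\rr_F$ over its finite subgroups $F$. A finite abelian group $F$ embeds in $G$ if and only if $\rr_F\le\rr_G$.
\item Let $U\le V$ be finite abelian groups. Then $\rr_{V/U}\le\rr_V$. If $V/U$ is generated by $d$ elements, then $\rr_V\le\rr_U+d$. If $U$ is generated by $d$ elements, then $\rr_V\le\rr_{V/U}+d$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) only the existence of the embedding needs an argument, and we may take $F=\bigoplus_i\Z(p^{k_i})$ with $k_1\ge k_2\ge\cdots$. As $i\le\rr_G(p,k_i)$, we can successively choose linearly independent elements $g_i\in(p^{k_i-1}G)[p]$. Send the $i$th generator of $F$ to an element whose multiple by $p^{k_i-1}$ is $g_i$. The resulting homomorphism is injective on $F[p]$, hence injective.

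For (2), note that $\rr_V(p,k)$ is the least number of generators of the $p$-component of $p^{k-1}V$.
\end{proof}

\subsection{Traces} A family of relations on a set is \emph{traced} in a structure $B$ if there is a single map $\tau$ from that set to some $(B^*)^n$, with $B^*\equiv B$, such that each of the relations is the preimage of a definable set.

We use the following remarks without further mention. A union of two traced families is traced: pass to a common elementary extension and concatenate the maps. A traced family remains traced after adding boolean combinations, fixing some arguments, or taking preimages under a map of the underlying sets. A family traced in a structure interpretable in $B$ is traced in $B$. Any family of relations on a finite set is traced in every infinite structure.

For an abelian group $A$, let $\Eq(A)$ and $\Cong(A)$ be the families of relations defined by equations and by congruences. By Fact \ref{F:QE}, a structure trace defines $A$ if and only if both families are traced in it. If $\Eq(A)$ and $\Eq(A')$ are traced, then so is $\Eq(A\oplus A')$, and likewise for congruences.

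The first part of the next fact is due to Hanson and Walsberg \cite[Theorem C]{W1}, and the second to Macintyre \cite{Mac}.

\begin{fact}\label{F:omega}
\begin{enumerate}
\item A structure in a countable language fails to be $\omega$-stable if and only if every countable family of unary relations is traced in it. In particular, $\omega$-stability is preserved under trace definability.
\item An abelian group is $\omega$-stable if and only if it is the direct sum of a divisible group and a group of finite exponent.
\end{enumerate}
\end{fact}

\section{Equations and one-based groups}\label{s:onebased}

\subsection{Colours} Let $G$ be an abelian group, and let $Y\subseteq G^3$ be a boolean combination of cosets $C_1,\dots,C_l$ of subgroups $P_1,\dots,P_l$ of $G^3$. The \emph{colour} of a triple in $G^3$ is the set of all $i$ such that it lies in $C_i$. Membership in $Y$ depends only on the colour. For $I\subseteq\{1,\dots,l\}$ set
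$$P_I=\bigcap_{i\in I}P_i\quad\text{and}\quad Q_I=\{g\in G:(g,0,0)\in P_I\},$$
where $P_\emptyset=G^3$. Two triples of colour $I$ differ by an element of $P_I$. By Ramsey's theorem, fix $\rho=\rho(l)$ such that every partition of the edges of the complete graph on $\rho$ vertices into $l$ classes has a triangle within one class.

The following lemma lets us disregard the cosets that occur negatively in $Y$. It is a finite form of the fact that cosets are equations in the sense of \cite{PiSr}.

\begin{lemma}\label{L:Ramsey}
Let $g_1,\dots,g_\rho\in G$ and $u_1,\dots,u_\rho\in G^2$. Suppose that all triples $(g_i,u_i)$ have colour $I$, and that $(g_j,u_i)\in Y$ if and only if $i=j$. Then the $g_i$ are not all congruent modulo $Q_I$.
\end{lemma}
\begin{proof}
Suppose that they are. Then the colour of $(g_j,u_i)$ contains $I$, and it differs from $I$ when $i\neq j$. For $i<j$ choose $c(i,j)\notin I$ in this colour. There are $i<j<k$ such that $c$ takes the same value $c_0$ on all three pairs. But then
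$$(g_j,u_j)=(g_j,u_i)-(g_k,u_i)+(g_k,u_j)\in C_{c_0},$$
contrary to $c_0\notin I$.
\end{proof}

\subsection{An inequality between ranks} The first part of the next fact is the Balog--Szemer\'edi--Gowers theorem combined with the Pl\"unnecke--Ruzsa inequality, see \cite[Theorem 2.29 and Section 6.5]{TaoVu}. The second is the theorem of Green and Ruzsa \cite[Theorem 1.1]{GrRu}. Applying such results to the graph of a function is an idea of Gowers \cite{Gow}.

\begin{fact}\label{F:additive}
\begin{enumerate}
\item For every $\varepsilon>0$ there is $K$ with the following property. If $U$ and $V$ are subsets of an abelian group of size at most $m$, and some set of at least $\varepsilon m^2$ pairs in $U\times V$ yields at most $m$ distinct sums, then there is $U'\subseteq U$ with $|U'|\ge m/K$ and $|U'+U'|\le K|U'|$.
\item For every $K$ there are $d$ and $K'$ such that any finite non-empty subset $U'$ of an abelian group with $|U'+U'|\le K|U'|$ is contained in a set
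$$J=H+\{a_0+n_1a_1+\dots+n_da_d:0\le n_i<m_i\},$$
where $H$ is a finite subgroup and $|J|\le K'|U'|$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{P:rank}
Let $G$ and $Y$ be as above, let $E$ be an abelian group, and let $\sigma:E\to G$ be a map such that $x+y=z$ if and only if $(\sigma x,\sigma y,\sigma z)\in Y$. Put $\widehat G=\bigoplus_I G/Q_I$. Then $\rr_E\le\rr_{\widehat G}+C$ for a constant $C$ depending only on $l$. Moreover, if $\widehat G$ has finite exponent, then so does $E$.
\end{proposition}
\begin{proof}
Give $(x,y)\in E^2$ the colour of $(\sigma x,\sigma y,\sigma(x+y))$. Lemma \ref{L:Ramsey} yields:
\begin{itemize}
\item[$(*)$] if $(x_1,y_1),\dots,(x_\rho,y_\rho)$ have colour $I$ and the $x_i$ are distinct, then the $\sigma x_i$ are not all congruent modulo $Q_I$.
\end{itemize}

Let $F$ be a finite subgroup of $E$. Some colour $I$ is taken on a set $\Pi$ of at least $2^{-l}|F|^2$ pairs from $F^2$. Let $F_0$ be the set of first coordinates of these pairs. In the group $F\times G^3/P_I$ consider
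$$U=\{(x,(\sigma x,0,0)+P_I):x\in F_0\},\qquad V=\{(y,(0,\sigma y,0)+P_I):y\in F\}.$$
All triples of colour $I$ lie in one coset of $P_I$. So for $(x,y)\in\Pi$, the sum of the corresponding elements of $U$ and $V$ depends only on $x+y$. Fact \ref{F:additive}(1) now gives $U'\subseteq U$ with $|U'|\ge|F|/K$ and $|U'+U'|\le K|U'|$. We may regard $U'$ as a subset of $F\times G/Q_I$, and in this group we find $J$ and $H$ as in Fact \ref{F:additive}(2). The numbers $K$, $K'$ and $d$ depend only on $l$. Let $\pi_1$ and $\pi_2$ be the projections to $F$ and $G/Q_I$.

The set $\pi_1(U')$ has at least $|F|/K$ elements, and it lies in a coset of the subgroup generated by $\pi_1(H)$ and $\pi_1(a_1),\dots,\pi_1(a_d)$. Hence $F/\pi_1(H)$ is generated by at most $d+\log_2K$ elements.

Next let $H_0=H\cap\ker\pi_2$. By $(*)$, each coset of $H_0$ contains fewer than $\rho$ points of $U'$. Since $J$ is a union of cosets of $H_0$, we get $|U'|\le\rho|J|/|H_0|$, and so $|H_0|\le\rho K'$. By Lemma \ref{L:ranks},
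$$\rr_F\le\rr_H+d+\log_2K\le \rr_{\pi_2(H)}+\log_2(\rho K')+d+\log_2K.$$
As $\pi_2(H)$ embeds in $\widehat G$ and $F$ was arbitrary, the inequality follows.

Finally, assume that $e\widehat G=0$ with $e\ge1$, and that $E$ has unbounded exponent. By Gallai's theorem \cite[Chapter 2]{GRS}, there is $m$ such that every colouring of $\{1,\dots,m\}^2$ with $2^l$ colours is constant on a grid $\{(i_0+ib,j_0+jb):0\le i,j\le e\rho\}$ with $b\ge1$. Choose $a\in E$ of order greater than $m$. We obtain elements $x_i=(i_0+ib)a$ and $y_j=(j_0+jb)a$ such that the $x_i$ are distinct and all pairs $(x_i,y_j)$ have the same colour $I$. Since $x_{i+1}+y_0=x_i+y_1$, we have
$$(\sigma x_{i+1}-\sigma x_i,\ \sigma y_0-\sigma y_1,\ 0)\in P_I .$$
Thus the class of $\sigma x_{i+1}-\sigma x_i$ modulo $Q_I$ does not depend on $i$. It follows that $\sigma x_0,\sigma x_e,\dots,\sigma x_{e\rho}$ are congruent modulo $Q_I$, which contradicts $(*)$.
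\end{proof}

For the converse we use Walsberg's observation \cite{W0} that $\Q$ trace defines $\Q/\Z$.

\begin{lemma}\label{L:converse}
Let $E$ and $G$ be abelian groups with $G$ infinite. Suppose that $\rr_E\le\rr_G+C$ for an integer $C$, and that $E$ has finite exponent if $G$ does. Then $\Eq(E)$ is traced in $G$.
\end{lemma}
\begin{proof}
If $G$ has finite exponent, let $W$ be the finite group $\Z(e)^C$, where $e$ is the exponent of $E$. Otherwise, replace $G$ by the elementarily equivalent group $G\oplus\Q^{(\omega)}$ and let $W=(\Q/\Z)^C$. In both cases $\Eq(W)$ is traced in $G$. Indeed, if we represent the elements of $\Q/\Z$ in $[0,1)$, then an equation $t(\bar x)=0$ says that the value of $t$ on the representatives belongs to a certain finite set of integers.

Therefore $\Eq(G\oplus W)$ is traced in $G$. Fix formulas with parameters witnessing this. We have $\rr_E\le\rr_{G\oplus W}$, so by Lemma \ref{L:ranks} every finitely generated subgroup of $E$ embeds in $G\oplus W$; a free part can be sent into $\Q^{(\omega)}$. By compactness, the same formulas trace $\Eq(E)$ in an elementary extension.
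\end{proof}

The reduction to definable quotients in the next proof is that of \cite[Proposition 5.5]{W3}.

\begin{proof}[Proof of Theorem \ref{T:Local}]
Suppose that $N$ locally trace defines $M$, and let $E=M^k/P$. The relation $\bar x+\bar y-\bar z\in P$ is traced in $N$. Composing with a section of $M^k\to E$, we get a map $\sigma$ as in Proposition \ref{P:rank}, with values in a power of an elementary extension $N^*$ of $N$. The subgroups $Q_I$ can be taken $\acl^{\rm eq}(\emptyset)$-definable. So the resulting group $\widehat G$ is an elementary extension of a definable quotient of $N$, and this quotient is as required.

Conversely, it suffices to trace a coset of a definable subgroup $P$ of $M^k$. Put $E=M^k/P$. The coset is given by a condition $f_1(x_1)+\dots+f_k(x_k)=c$, with $c\in E$ and maps $f_i:M\to E$. So it is traced in $N$ as soon as $\Eq(E)$ is. This follows from Lemma \ref{L:converse}, after replacing $G$ by $G\oplus N$ to make it infinite.
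\end{proof}

For groups without additional structure the criterion becomes explicit.

\begin{proposition}\label{P:Eq}
Let $A$ and $B$ be abelian groups with $B$ infinite. The following are equivalent:
\begin{enumerate}
\item[(a)] The relation $x+y=z$ on $A$ is traced in $B$.
\item[(b)] $\Eq(A)$ is traced in $B$.
\item[(c)] Condition (3) of Theorem \ref{T:Main} holds, and $A$ has finite exponent if $B$ does.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (b) implies (a). Assume (a). By Proposition \ref{P:rank} there is a quotient $G$ of a power of $B$ by a p.p.-definable subgroup such that $\rr_A\le\rr_G+C$, and $A$ has finite exponent if $G$ does. By Fact \ref{F:QE}, the group $G$ embeds in $B^s\oplus B/q_1B\oplus\dots\oplus B/q_jB$ for some $s$ and some prime powers $q_i$. Each $\rr_{B/q_iB}$ is non-zero at only finitely many pairs $(p,k)$. If it is infinite at $(p,k)$, then $p\in\T(B)$ or $\rr_B(p,k)=\infty$, by \eqref{e:D} and \eqref{e:T}. The finite values can be absorbed in the constant, and (c) follows.

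Assume (c), with $C$ a positive integer. Let $G$ be the direct sum of $B^C$ and the groups $B/p^kB$ for the exceptional pairs $(p,k)$. At these pairs $\rr_G$ is infinite, so $\rr_A\le\rr_G+C$ everywhere. As $G$ is interpretable in $B$, Lemma \ref{L:converse} gives (b).
\end{proof}

\section{Congruences: the three kinds of summands}\label{s:cong}

We now turn to congruences. Here infinitely many moduli have to be handled by one map, whose arity is the same for all of them. We first replace this map by a family of p.p. formulas, and then examine what each kind of summand of $B_u$ can contribute. Throughout the section $A$ and $B$ are infinite abelian groups.

Call a pair $(p,s)$ \emph{admissible} if $s\in\Sp(A)$, or if $s=\infty$ and $p\in\T(A)$. Put $Z_{p,s}=\Z(p^s)$ in the first case and $Z_{p,\infty}=\Z_{(p)}$ in the second. As usual, $\gcd(q,p^\infty)$ is the $p$-part of $q$.

\begin{proposition}\label{P:linear}
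Suppose that $B$ trace defines $A$. Then there are an integer $n$ and p.p. formulas $\psi_q$ in $n$ variables, one for each prime power $q$, with the following property. Let $(p,s)$ be admissible, let $\Phi$ be a finite set of prime powers, and let $p^a\in\Phi$ with $a\le s$. Then there are $L\in\X(B)$ and $v\in L^n$ such that
\begin{equation}\label{e:witness}
\gcd(q,p^s)\,v\in\psi_q(L)\ \text{ for all }q\in\Phi,\qquad p^{a-1}v\notin\psi_{p^a}(L).
\end{equation}
\end{proposition}
\begin{proof}
Since $A\equiv A\oplus A_u$, the family $\Cong(A_u)$ is traced in $B$, say by a map $\tau:A_u\to G=(B^*)^n$. For each $q$, let $Y_q\subseteq G^3$ be a definable set whose preimage is the relation $q\mid x+y-z$, and write it as a boolean combination of cosets of p.p.-definable subgroups. As in Section \ref{s:onebased}, this gives colours, a number $\rho_q$ and finitely many subgroups $Q_I$. Let $\Psi_q$ be a finite set of p.p. formulas defining these subgroups.

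Given a choice of $\psi_q\in\Psi_q$ for all $q$, and given $p,s,\Phi,a$ as in the statement, put
$$\theta(x)=\bigwedge_{q\in\Phi}\psi_q(\gcd(q,p^s)\,x),\qquad\theta'(x)=\theta(x)\wedge\psi_{p^a}(p^{a-1}x).$$
By Lemma \ref{L:unlimited}, it is enough to make a choice for which all the indices $[\theta(B^*):\theta'(B^*)]$ are infinite. Such an index is the size of the image of $\theta(B^*)$ in $G/\psi_{p^a}(B^*)$ under multiplication by $p^{a-1}$, so it can only decrease when $\Phi$ grows. By compactness of $\prod_q\Psi_q$, it therefore suffices to prove the following.

\begin{claim}
Let $\Phi$ be a finite set of prime powers, $\Sigma$ a finite set of admissible pairs and $k\ge1$. There are $\psi_q\in\Psi_q$ for $q\in\Phi$ such that the index is at least $k/\rho_{p^a}$ whenever $(p,s)\in\Sigma$, $p^a\in\Phi$ and $a\le s$.
\end{claim}

Let $Z=\bigoplus_{(p,s)\in\Sigma}Z_{p,s}$, let $e$ be the product of the elements of $\Phi$, and let $V$ be the finite group $Z/eZ$. For any $N$, the group $Z^N$ is a direct summand of $A_u$. Composing $\tau$ with a section of $Z^N\to V^N$, we obtain a map $\sigma:V^N\to G$ such that for all $q\in\Phi$,
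$$x+y-z\in qV^N\iff(\sigma x,\sigma y,\sigma z)\in Y_q.$$

Consider the alphabet $\Lambda=V\times V\times\prod_{q\in\Phi}qV$. A word of length $N$ is a tuple $(x,y,(h_q)_q)$ with $x,y\in V^N$ and $h_q\in qV^N$. Colour it by the list, indexed by $q\in\Phi$, of the colours of the triples $(\sigma x,\sigma y,\sigma(x+y+h_q))$ with respect to $Y_q$. By the multidimensional Hales--Jewett theorem \cite[Chapter 2]{GRS}, for large $N$ this colouring is constant on a $k$-dimensional combinatorial subspace. In other words, there are a word $(x^0,y^0,(h^0_q)_q)$ and disjoint non-empty sets $J_1,\dots,J_k\subseteq\{1,\dots,N\}$ with the following property. Let $\iota:V^k\to V^N$ be the homomorphism which copies the $i$th coordinate to all positions in $J_i$ and puts $0$ elsewhere. Then for each $q\in\Phi$ the triples
$$T_q(x,y,h)=\big(\sigma(x^0+\iota x),\ \sigma(y^0+\iota y),\ \sigma(x^0+y^0+h_q^0+\iota(x+y+h))\big),$$
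for $x,y\in V^k$ and $h\in qV^k$, all have the same colour $I_q$. Let $\psi_q\in\Psi_q$ define $Q_{I_q}$, and set
$$g(x)=\sigma(x^0+\iota x)-\sigma(x^0),\qquad\lambda_q(x)=g(x)+Q_{I_q}\in G/Q_{I_q}.$$
Note that $g$ does not depend on $q$. We check three properties of $\lambda_q$.

First, $\lambda_q$ is a homomorphism. Indeed, $P_{I_q}$ contains
$$T_q(x+w,0,0)-T_q(x,w,0)=\big(g(x+w)-g(x),\ \sigma(y^0)-\sigma(y^0+\iota w),\ 0\big).$$
Subtracting the same element for $x=0$, we get $g(x+w)-g(x)-g(w)\in Q_{I_q}$.

Second, $\lambda_q$ vanishes on $qV^k$, because $T_q(h,0,0)-T_q(0,0,h)=(g(h),0,0)$.

Third, $\lambda_q$ is not constant on any $\rho_q$ elements $x_i$ which are pairwise incongruent modulo $qV^k$. To see this, write $T_q(x_i,0,0)=(g_i,u_i)$. Then $(g_j,u_i)\in Y_q$ if and only if $x_j-x_i\in qV^k$, that is, if and only if $i=j$. So Lemma \ref{L:Ramsey} applies.

Now fix $(p,s)\in\Sigma$. Let $b_1,\dots,b_k\in V^k$ be the images of $1\in Z_{p,s}$ in the $k$ coordinates, and let $v_j=g(b_j)$. Since $\gcd(q,p^s)b_j\in qV^k$, the first two properties show that $v_j\in\theta(B^*)$. If $p^a\in\Phi$ and $a\le s$, then the elements $p^{a-1}b_j$ are pairwise incongruent modulo $p^aV^k$. By the first and third properties, the elements $p^{a-1}v_j$ meet at least $k/\rho_{p^a}$ cosets of $\psi_{p^a}(B^*)$. This proves the claim and the proposition.
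\end{proof}

We call a pair $(L,v)$ satisfying \eqref{e:witness} a \emph{witness} for $(p,s,a,\Phi)$. It has $p^av\in\psi_{p^a}(L)$ and $p^{a-1}v\notin\psi_{p^a}(L)$, so multiplication by $p$ is not an automorphism of $L$. Hence $L$ is $\Z(p^\infty)$, a cyclic $p$-group or $\Z_{(p)}$. Whenever witnesses are mentioned below, $n$ and the formulas $\psi_q$ are those of Proposition \ref{P:linear}.

\subsection{Pr\"ufer groups} These account for only finitely many moduli.

\begin{lemma}\label{L:Prufer}
There is a finite set $\Phi_0$ of prime powers such that if $\Phi\supseteq\Phi_0$ and $(\Z(p^\infty),v)$ is a witness for $(p,s,a,\Phi)$, then $p^a$ divides an element of $\Phi_0$.
\end{lemma}
\begin{proof}
By Fact \ref{F:QE}, on divisible groups each $\psi_q$ is equivalent to a system of equations. The coefficient vectors of all these equations generate a finitely generated subgroup of $\Z^n$. So there is a finite $\Phi_0$ such that, on divisible groups, $\bigwedge_{q\in\Phi_0}\psi_q$ implies every $\psi_{q'}$. If $p^a$ divides no element of $\Phi_0$, then $\gcd(q,p^s)$ divides $p^{a-1}$ for all $q\in\Phi_0$. Then $p^{a-1}v$ satisfies this conjunction, and hence $\psi_{p^a}$, which is impossible.
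\end{proof}

\subsection{Cyclic groups} The next lemma is the source of the contractions. We write $\val$ for the $p$-adic valuation and $x^+$ for $\max\{x,0\}$.

\begin{lemma}\label{L:det}
Let $F$ be a finite set of positive integers. For each $s\in F$ let $\nu(s)$ be a positive integer, let $v_s\in\Z^n$, and let $H_s$ be a subgroup of $\Z^n$ containing $p^{\nu(s)}\Z^n$. Suppose that for all $s,t\in F$,
$$p^{s-1}v_s\notin H_s\quad\text{and}\quad p^{\min\{s,t\}+(\nu(s)-\nu(t))^+}v_t\in H_s.$$
Then $F$ is covered by the images of $\nu(F)$ under $n$ contractions. In particular, if $\nu$ is constant, then $|F|\le n$.
\end{lemma}
\begin{proof}
Choose a homomorphism $\Z^n/H_s\to\Q/\Z$ which does not vanish at $p^{s-1}v_s$. It has the form $v\mapsto p^{-\nu(s)}\langle w_s,v\rangle$ for some $w_s\in\Z^n$. The integer matrix with entries $m_{s,t}=\langle w_s,v_t\rangle$ has rank at most $n$, and the hypotheses give
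$$\val(m_{s,s})=\nu(s)-s,\qquad\val(m_{s,t})\ge\min\{\nu(s),\nu(t)\}-\min\{s,t\}.$$
In particular $s\le\nu(s)$. Define a partial order on $F$ by
$$s\preceq t\iff|s-t|\le\nu(t)-\nu(s).$$
Let $F'$ be an antichain, so that $|s-t|>|\nu(s)-\nu(t)|$ for distinct $s,t\in F'$. Using $2\min\{x,y\}=x+y-|x-y|$, for any permutation $\pi$ of $F'$ we get
$$\val\Big(\prod_{s\in F'}m_{s,\pi s}\Big)\ge\sum_{s\in F'}(\nu(s)-s)+\frac12\sum_{s\in F'}\big(|s-\pi s|-|\nu(s)-\nu(\pi s)|\big).$$
The last sum is positive unless $\pi$ is the identity. So in the determinant of $(m_{s,t})_{s,t\in F'}$ the diagonal term has strictly smaller valuation than every other term. This determinant is therefore non-zero, and $|F'|\le n$.

By Dilworth's theorem \cite{Dil}, the set $F$ is a union of $n$ chains. On a chain $\nu$ is injective, and the partial map $h$ given by $0\mapsto0$ and $\nu(s)\mapsto s$ is $1$-Lipschitz. It extends to the contraction $x\mapsto\min_y(h(y)+|x-y|)$, where $y$ ranges over its domain.
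\end{proof}

Conversely, one contraction for each prime can be realised by a single coordinate.

\begin{lemma}\label{L:cyclic}
For each prime $p$ let $F_p$ be a set of positive integers. Suppose that for each $p$, either $\Sp(B)$ is infinite or $F_p\subseteq h_p(\Sp(B))$ for some contraction $h_p$. Let
$$E=\bigoplus_p\bigoplus_{s\in F_p}\Z(p^s)^{(\omega)}.$$
Then $\Cong(E)$ is traced in $B$.
\end{lemma}
\begin{proof}
If $\Sp(B)$ is infinite, the contraction $h_p(j)=|\Sp(B)\cap\{1,\dots,j\}|$ maps it onto the positive integers. If $\Sp(B)$ is finite, we may make $h_p$ eventually constant. So in both cases $F_p\subseteq h_p(\Sp(B))$ and $h_p$ is eventually non-decreasing. Fix $p$, write $h=h_p$, and for $a\ge1$ set
$$d(j)=\sum_{i<j}(h(i)-h(i+1))^+,\qquad f_a(j)=d(j)+\min\{a,h(j)\}.$$
Then $f_a(0)=0$ and $f_a(j+1)-f_a(j)\in\{0,1\}$, as one sees by distinguishing whether $h$ goes up, stays or goes down. In particular $f_a(j)\le j$. Moreover, $f_a$ is constant from some $j_0\ge1$ on. Consider the p.p. formula
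$$\chi_{p,a}(x)=\bigwedge_{1\le j\le j_0}p^j\mid p^{j-f_a(j)}x.$$
In $\Z(p^\nu)$, the $j$th conjunct defines the multiples of $p^{c_j}$, where $c_j=(f_a(j)-(j-\nu)^+)^+$. We have $c_j\le f_a(\nu)$, with equality for $j=\min\{\nu,j_0\}$. Thus $\chi_{p,a}$ defines $p^{f_a(\nu)}\Z(p^\nu)$. It holds identically in any $p$-divisible group.

For $s\in F_p$ choose $\nu\in\Sp(B)$ with $h(\nu)=s$. To each summand $\Z(p^s)$ of $E$ assign its own summand $\Z(p^\nu)$ of $B_u$, and map the first into the second by $x\mapsto p^{d(\nu)}\tilde x$, where $\tilde x\in\{0,\dots,p^s-1\}$ represents $x$. Doing this for all primes defines a map $\tau:E\to B\oplus B_u$. For a linear form $t$ and elements $x_1,\dots,x_k$ of $\Z(p^s)$, the following are equivalent, because $f_a(\nu)\le\nu$:
\begin{itemize}
\item $p^a$ divides $t(x_1,\dots,x_k)$ in $\Z(p^s)$;
\item $p^{\min\{a,s\}}$ divides the integer $t(\tilde x_1,\dots,\tilde x_k)$;
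\item $p^{d(\nu)}t(\tilde x_1,\dots,\tilde x_k)\in p^{f_a(\nu)}\Z(p^\nu)$.
\end{itemize}
Summands belonging to other primes are $p$-divisible on both sides. Hence $p^a\mid t(\bar x)$ holds in $E$ if and only if $\chi_{p,a}(t(\tau\bar x))$ holds in $B\oplus B_u$.
\end{proof}

\subsection{Torsion-free groups} The summands $\Z_{(p)}$ can replace a bounded number of elements of $\Sp(A)$ for each $p$. They also absorb the cyclic summands of finite multiplicity.

\begin{lemma}\label{L:tf}
The family $\Cong(E)$ is traced in $B$ in each of the following cases:
\begin{enumerate}
\item $E=\bigoplus_{p\in\mathcal P}\Z(p^{s_p})^{(\omega)}$, where $\mathcal P\subseteq\T(B)$ and each $s_p$ is a positive integer.
\item $E=\bigoplus_p\big(\bigoplus_k\Z(p^k)^{(\alpha_{p,k})}\oplus\Z_{(p)}^{(\beta_p)}\big)$ is a Szmielew group with all $\alpha_{p,k}$ finite, $\T(E)\subseteq\T(B)$, and $B$ is not $\omega$-stable.
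\end{enumerate}
\end{lemma}
\begin{proof}
Define $\tau:E\to B\oplus B_u$ coordinatewise as follows. Each summand $\Z(p^k)$ or $\Z_{(p)}$ with $p\in\T(B)$ is sent into its own summand $\Z_{(p)}$ of $B_u$, by $x\mapsto\tilde x$ or by the identity respectively. All other summands are sent to $0$.

In case (1), for $p\in\mathcal P$ the congruence $p^a\mid t(\bar x)$ is equivalent to $p^{\min\{a,s_p\}}\mid t(\tau\bar x)$. For other primes it always holds.

In case (2), fix $p$ and $a$. If $p\notin\T(B)$, then $E/p^aE$ is finite by \eqref{e:T}. So congruences modulo $p^a$ are boolean combinations of the unary relations given by the cosets of $p^aE$. If $p\in\T(B)$, let $\pi$ be the projection of $E$ onto the finite group $\bigoplus_{k<a}\Z(p^k)^{(\alpha_{p,k})}$. Arguing coordinatewise, we see that
$$p^a\mid t(\bar x)\iff t(\pi\bar x)=0\ \text{ and }\ p^a\mid t(\tau\bar x)-t(\tau\pi\bar x).$$
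As $\pi$ takes finitely many values, this is a boolean combination of relations traced by $\tau$ and of the unary relations given by the fibres of $\pi$. Altogether we have used countably many unary relations, and these are traced in $B$ by Fact \ref{F:omega}.
\end{proof}

\section{A criterion for trace definability}\label{s:main}

We can now assemble the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{T:Main}]
Suppose first that $B$ trace defines $A$. Conditions (1) and (3) follow from Proposition \ref{P:Eq} and Fact \ref{F:omega}. Take $n$ and $(\psi_q)_q$ from Proposition \ref{P:linear} and $\Phi_0$ from Lemma \ref{L:Prufer}, and let $e$ be the product of the elements of $\Phi_0$.

Let $p\in\T(A)$. For any $a$ with $p^a\nmid e$, take a witness $(L,v)$ for $(p,\infty,a,\Phi_0\cup\{p^a\})$. By Lemma \ref{L:Prufer}, the group $L$ is $\Z_{(p)}$ or some $\Z(p^\nu)$. In the latter case $\nu\ge a$, since $p^{a-1}v\neq0$. As $a$ can be arbitrarily large, either $p\in\T(B)$ or $\Sp(B)$ is infinite, which also implies $p\in\T(B)$. Thus $\T(A)\subseteq\T(B)$.

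\begin{claim}
Let $F$ be a finite subset of $\Sp(A)$ such that $p^s\nmid e$ for all $s\in F$. Then $F=F_1\cup F_2$, where $F_1$ is covered by the images of $\Sp(B)$ under $n$ contractions, $|F_2|\le n$, and $F_2$ is empty if $p\notin\T(B)$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $\Phi=\Phi_0\cup\{p^s:s\in F\}$, and for each $s\in F$ take a witness $(L_s,v_s)$ for $(p,s,s,\Phi)$. Then for all $s,t\in F$,
$$p^{s-1}v_s\notin\psi_{p^s}(L_s)\quad\text{and}\quad p^{\min\{s,t\}}v_t\in\psi_{p^s}(L_t).$$
No $L_s$ is a Pr\"ufer group. Let $F_1$ be the set of $s$ such that $L_s$ is cyclic, say $L_s=\Z(p^{\nu(s)})$ with $\nu(s)\in\Sp(B)$. Let $F_2$ be the set of $s$ such that $L_s=\Z_{(p)}$, which is empty if $p\notin\T(B)$.

For $s\in F_1$, lift $v_s$ to $\Z^n$ and let $H_s$ be the preimage of $\psi_{p^s}(L_s)$ in $\Z^n$. For $s,t\in F_1$, the homomorphism $L_t\to L_s$ given by $1\mapsto p^{(\nu(s)-\nu(t))^+}$ preserves $\psi_{p^s}$. So Lemma \ref{L:det} applies to $F_1$.

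For $s\in F_2$, the group $\psi_{p^s}(\Z_{(p)})$ is a $\Z_{(p)}$-submodule of $\Z_{(p)}^n$, and is therefore $p$-adically closed. Choose $\nu$ so large that $p^{s-1}v_s\notin\psi_{p^s}(\Z_{(p)})+p^\nu\Z_{(p)}^n$ for all $s\in F_2$. Reduce modulo $p^\nu$ and lift to $\Z^n$. Lemma \ref{L:det}, applied with the constant function $\nu$, gives $|F_2|\le n$.
\end{proof}

If $\Sp(B)$ is finite, then the claim bounds $|F|$ by $n|\Sp(B)|+n$, so $\Sp(A)$ is finite. This completes (2). Now let $p\nmid e$. If $\Sp(B)$ is finite, apply the claim to $F=\Sp(A)$. If it is infinite, a single contraction maps it onto the positive integers, as in Lemma \ref{L:cyclic}. Hence (4) holds with $m=n$.

Conversely, assume (1)--(4). We may suppose that $A$ is a Szmielew group. By Proposition \ref{P:Eq} the family $\Eq(A)$ is traced in $B$, so it remains to trace $\Cong(A)$. Write $A$ as the direct sum of a divisible group, in which all congruences hold, and of
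$$A'=\bigoplus_p\bigoplus_{s\in\Sp(A)}\Z(p^s)^{(\omega)}\quad\text{and}\quad A''=\bigoplus_p\Big(\bigoplus_{k\notin\Sp(A)}\Z(p^k)^{(\alpha_{p,k})}\oplus\Z_{(p)}^{(\beta_p)}\Big).$$
If $B$ is $\omega$-stable, then so is $A$, and $A''$ is finite by Fact \ref{F:omega}. Otherwise Lemma \ref{L:tf}(2) applies, since $\T(A'')\subseteq\T(A)\subseteq\T(B)$. In either case $\Cong(A'')$ is traced in $B$.

We split $A'$ into finitely many direct summands. The primes at which the covering in (4) exists contribute $m$ groups as in Lemma \ref{L:cyclic} and $m$ groups as in Lemma \ref{L:tf}(1). Among the finitely many other primes, those with $\Sp(B)$ infinite contribute one more group as in Lemma \ref{L:cyclic}. For the remaining ones $\Sp(A)$ is finite by (2), so they contribute finitely many groups $\Z(p^s)^{(\omega)}$. In such a group, $p^a\mid t(\bar x)$ is equivalent to the equation $p^{(s-a)^+}t(\bar x)=0$, and congruences modulo powers of other primes always hold. These relations are traced because $\Eq(A)$ is. Hence $\Cong(A')$ is traced in $B$, and the proof is complete.
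\end{proof}

The local version for groups without additional structure reads as follows.

\begin{theorem}\label{T:LocalPure}
Let $A$ and $B$ be infinite abelian groups. Then $B$ locally trace defines $A$ if and only if $A$ has finite exponent whenever $B$ does, condition (3) of Theorem \ref{T:Main} holds, and $\T(A)\subseteq\T(B)\cup\D(B)$.
\end{theorem}
\begin{proof}
By Fact \ref{F:QE} and Proposition \ref{P:Eq}, the group $B$ locally trace defines $A$ if and only if condition (c) of that proposition holds for $A$ and for each $A/p^aA$. The latter groups have finite exponent and only finitely many non-zero ranks. So for them, (c) says that $p\in\T(B)$ or $\rr_B(p,k)=\infty$ whenever $p^{k-1}A/p^kA$ is infinite. For $p\in\T(A)$ this amounts to $p\in\T(B)\cup\D(B)$. For $p\notin\T(A)$ it follows from (3), by \eqref{e:D} and \eqref{e:T}.
\end{proof}

\section{Special cases and complexity}\label{s:last}

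\subsection{Familiar classes of groups} The following statements are obtained by reading off the invariants in Theorem \ref{T:Main}.

\begin{corollary}
Let $A$ and $B$ be infinite abelian groups.
\begin{enumerate}
\item For $m,n\ge2$, the group $\Z(m)^{(\omega)}$ trace defines $\Z(n)^{(\omega)}$ if and only if $n$ divides $m$. If $A$ has finite exponent, then it is trace equivalent to exactly one group $\Z(m)^{(\omega)}$.
\item If $A$ and $B$ are torsion-free, then $B$ trace defines $A$ if and only if $\T(A)\subseteq\T(B)$ and $A$ is divisible whenever $B$ is.
\item $\Z$ trace defines $A$ if and only if $\sup_p\dim A[p]$ is finite and $A/pA$ is finite for every $p$.
\item $\Q$ trace defines $A$ if and only if $\sup_p\dim A[p]$ is finite and $A$ is the direct sum of a finite group and a divisible group.
\end{enumerate}
\end{corollary}

By Theorem \ref{T:LocalPure}, neither of $\Q$ and an infinite group of finite exponent trace defines the other, even locally.

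Halevi and Palac\'in \cite[Theorem 5.1]{HaPa} proved that an abelian group $A$ is strong exactly when every $\Sp(A)$ is finite and $A/pA$ is finite for almost all $p$. Then $\Sp(A)$ is empty for almost all $p$ by \eqref{e:T}, and so the covering condition is automatic.

\begin{corollary}
Let $A$ and $B$ be infinite abelian groups with $A$ strong. Then $B$ trace defines $A$ if and only if it does so locally, $\T(A)\subseteq\T(B)$, and $A$ is $\omega$-stable whenever $B$ is.
\end{corollary}

In general the covering condition cannot be omitted, nor replaced by a comparison of cardinalities.

\begin{example}
Let
$$A=\bigoplus_p\bigoplus_{j=1}^{p}\Z(p^{jp})^{(\omega)}\quad\text{and}\quad B=\bigoplus_p\bigoplus_{j=1}^{p}\Z(p^{p^2-p+j})^{(\omega)}.$$
Then $\rr_A=\rr_B$, $\T(A)=\T(B)=\emptyset$ and $|\Sp(A)|=|\Sp(B)|=p$. Neither group is $\omega$-stable. So they satisfy (1)--(3) in both directions and are locally trace equivalent. However, the image of $\Sp(B)$ under a contraction has diameter less than $p$, so it contains at most one point of $\Sp(A)$. Since a contraction satisfies $h(j)\le j$, the image of $\Sp(A)$ also contains at most one point of $\Sp(B)$. Thus neither group trace defines the other.
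\end{example}

\subsection{Borel complexity} Trace equivalence of countable structures is not a Borel relation \cite[Introduction]{W1}. Elementary equivalence, at the other extreme, is classified by real numbers. Trace equivalence of abelian groups lies strictly in between.

\begin{corollary}
Trace equivalence is a Borel relation on countable abelian groups. Every $K_\sigma$ equivalence relation is Borel reducible to its restriction to strongly minimal divisible groups. In particular, this restriction is not Borel reducible to isomorphism of countable structures.
\end{corollary}
\begin{proof}
The conditions of Theorem \ref{T:Main} are Borel. For (1) use Fact \ref{F:omega}(2). In (4), the covering exists whenever $\Sp(B)$ is infinite, and otherwise it depends on only finitely many values of the contractions.

Let $(p_i)_{i\in\N}$ list the primes, and for $x\in\N^\N$ put
$$A_x=\bigoplus_i\Z(p_i^\infty)^{(2^{x(i)})}.$$
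This group is divisible and its proper p.p.-definable subgroups in one variable are finite, so it is strongly minimal. We have $\rr_{A_x}(p_i,k)=2^{x(i)}$ for all $k$, while $\T(A_x)$ and all $\Sp(A_x)$ are empty. By Theorem \ref{T:Main}, the groups $A_x$ and $A_y$ are trace equivalent if and only if $\sup_i|x(i)-y(i)|<\infty$. Rosendal \cite{Ros} showed that every $K_\sigma$ equivalence relation is Borel reducible to this relation. This includes the relation $E_1$, which by a theorem of Kechris and Louveau \cite{KeLo} is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dil} R. P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. (2) \textbf{51} (1950), 161--166.

\bibitem{Gow} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

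\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey theory}, second edition, Wiley, 1990.

\bibitem{GrRu} B. Green and I. Z. Ruzsa, \emph{Freiman's theorem in an arbitrary abelian group}, J. Lond. Math. Soc. (2) \textbf{75} (2007), 163--175.

\bibitem{HaPa} Y. Halevi and D. Palac\'in, \emph{The dp-rank of abelian groups}, J. Symb. Log. \textbf{84} (2019), 957--986; arXiv:1712.04503.

\bibitem{Hodges} W. Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem{HrPi} E. Hrushovski and A. Pillay, \emph{Weakly normal groups}, Logic Colloquium '85, North-Holland, 1987, 233--244.

\bibitem{KeLo} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\bibitem{Mac} A. Macintyre, \emph{On $\omega_1$-categorical theories of abelian groups}, Fund. Math. \textbf{70} (1971), 253--270.

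\bibitem{PiSr} A. Pillay and G. Srour, \emph{Closed sets and chain conditions in stable theories}, J. Symb. Log. \textbf{49} (1984), 1350--1362.

\bibitem{Prest} M. Prest, \emph{Model theory and modules}, Cambridge University Press, 1988.

\bibitem{Ros} C. Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symb. Log. \textbf{70} (2005), 1325--1340.

\bibitem{Szm} W. Szmielew, \emph{Elementary properties of Abelian groups}, Fund. Math. \textbf{41} (1955), 203--271.

\bibitem{TaoVu} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{W0} E. Walsberg, \emph{Notes on trace equivalence}, arXiv:2101.12194.

\bibitem{W1} E. Walsberg, \emph{Trace definability I: preservation and characterizations}, arXiv:2504.05566.

\bibitem{W2} E. Walsberg, \emph{Trace definability II: model-theoretic linearity}, arXiv:2605.12323.

\bibitem{W3} E. Walsberg, \emph{Trace definability III: infinite dimensional space over a model of $T$}, arXiv:2605.12337.

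\end{thebibliography}

\end{document}
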